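\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{\unskip}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}_0}

\begin{document}

\title[The logarithmic slope of a finite covering]{The logarithmic slope along points of a finite covering of a regular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

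\begin{abstract}
Let $X\to V$ be a finite covering of an $F$-finite regular scheme of characteristic $p$, and let $\Lambda$ be a family of hypersurfaces of $V$ with normal crossings. For radicial coverings, Sulca and Villamayor found invariants that do not increase under blowups. These do not control what is left of the singularity once the optimal exceptional monomial is factored out. We attach to an arbitrary finite covering an upper semicontinuous function $\eta$, its \emph{logarithmic slope}. After finitely many blowups of strata of $\Lambda$, it bounds the residual order and differs from the logarithmic residual order by at most $1/p$.

We prove that $\lceil p\eta\rceil$ does not increase under a class of blowups whose centers include all strata and, after that preparation, all closed points. This holds in every dimension and every degree. In particular, Moh's stability bound for $T^{p^e}-f$, which fails along general sequences of blowups, is valid along these ones. Examples show that neither the rounding nor the conditions on the centers can be dropped.
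\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a hypersurface $X$ with equation $T^q-f(x_1,\dots,x_n)=0$ over an algebraically closed field of characteristic $p>0$, where $q=p^e$, and project it onto $V=\mathbb{A}^n$. Blowing up a regular center made of points of multiplicity $q$ produces a hypersurface of the same shape over a blowup of $V$. This is a case of the following result.

\begin{theorem}[{\cite{V14}; see also \cite[Theorem 1.1]{SV}}]\label{start}
Let $\delta:X\to V$ be a finite surjective morphism of integral Noetherian schemes, of generic rank $d$, with $V$ excellent, regular, and of constant dimension at its closed points. No point of $X$ has multiplicity above $d$. Let $Y$ be a regular integral closed subscheme contained in the set $F_d(X)$ of points of multiplicity $d$. Then $Y$ maps isomorphically onto its image $Z$, and the blowup of $X$ along $Y$ is finite of generic rank $d$ over the blowup of $V$ along $Z$.
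\end{theorem}

The multiplicity often remains equal to $d$, so one looks for finer upper semicontinuous functions on $V$ that never increase from a point to the points above it. Sulca and Villamayor \cite{SV} call this the \emph{pointwise inequality}. They describe a radicial covering by an $\cO_V^q$-module $\mathscr{M}\subset\cO_V$, which for our hypersurface is generated by $f$, and they measure it by
\[
\eta_x(\mathscr{M})=\min_{0<i<q}\{\ord_x\Diff^i_{V,+}(\mathscr{M})+i\}.
\]
This function can increase \cite[Remark 1.19]{SV}. Their main results \cite[Theorems 1.16 and 1.20]{SV} give the pointwise inequality once the $i$th ideal is replaced by $(\Diff^i_{V,\Lambda,+}(\mathscr{M}):\mathcal{L}^i)$. Here $\Lambda$ is the family of exceptional hypersurfaces, and $\mathcal{L}$ is an auxiliary invertible ideal that grows with each blowup. The division by $\mathcal{L}^i$ can erase the singularity.

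\begin{example}
Let $f=x^a(x^N+y^N)$ with $p\nmid N(a+N)$, let $\Lambda=\{x=0\}$, and let $\mathcal{L}=(x^{a+N})$. The ideal generated by $x\,\partial f/\partial x$ and $\partial f/\partial y$ contains $x^{a+N}$. So the invariant of \cite{SV} takes its least possible value, $1$, at the origin. Yet the factor that remains after removing $x^a$ has order $N$.
\end{example}

One would prefer to divide by the optimal exceptional monomial and by nothing else, a problem which \cite{SV} raises and leaves aside. The order of the remaining factor is the \emph{residual order}. Moh \cite{Moh} proved that one permissible blowup raises it by at most $p^{e-1}$, and he asserted the same bound for whole sequences. Hauser and Perlega \cite{HP1} refuted this for $e\ge3$, with sequences of point blowups along which the residual order tends to infinity. For $e=1$, Cossart and Piltant \cite{CP19} have a function $\omega$ that controls the residual order and satisfies the pointwise inequality. They remark in their introduction that they know of no analogue for $e\ge2$.

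We construct such a function for every $q$, and in fact for every finite covering, radicial or not. The idea is to measure the remaining factor on the exceptional stratum through the point, and to blow up strata until this measurement is finite.

\subsection{Content of the Paper}

From now on $V$ is an irreducible Noetherian regular scheme of characteristic $p$ which is $F$-finite, and hence excellent. We fix a finite family $\Lambda$ of irreducible regular hypersurfaces with normal crossings. A \emph{stratum} is a connected component of an intersection of one or more members of $\Lambda$. A \emph{covering} is a finite morphism $\delta:X\to V$ of generic rank $d>1$, where $X$ is reduced and each of its components dominates $V$.

At $x\in V$, choose regular parameters $z_1,\dots,z_n$ such that the members of $\Lambda$ through $x$ are defined by the $z_i$ with $i\in L$. The covering has a characteristic polyhedron $\Delta\subset\mathbb{R}^n_{\ge0}$, recalled in \ref{poly}. For $T^q-f$ as above, $q\Delta$ is the Newton polyhedron of $f$ with its $q$th powers removed. We write $|\nu|$ for the sum of the entries of a vector $\nu$, and $\nu_S$ for its restriction to a set of indices $S$.

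\begin{definition}\label{residual}
Put $h_i=\min_{\nu\in\Delta}\nu_i$ for $i\in L$, and $h_i=0$ otherwise, so that $z^h$ is the optimal exceptional monomial. The \emph{residual order} is $\epsilon_x=\min_{\nu\in\Delta}|\nu-h|$. The point $x$ is \emph{balanced} if some $\nu\in\Delta$ has $\nu_L=h_L$. In that case the \emph{logarithmic residual order} is
\[
\lambda_x=\min\{|\nu-h|:\nu\in\Delta,\ \nu_L=h_L\}\ \ge\ \epsilon_x .
\]
\end{definition}

For $T^q-f$, the number $q\epsilon_x$ is the usual residual order, and $q\lambda_x$ is the order of the residual factor restricted to $\{z_i=0,\ i\in L\}$. A point lying on at most one member of $\Lambda$ is always balanced.

\begin{definition}\label{perm}
Let $Z\subset V$ be an irreducible regular closed subscheme having normal crossings with $\Lambda$, and let $x\in Z$. We say that $Z$ is \emph{$\Lambda$-permissible at $x$} in either of the following cases.
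\begin{enumerate}
\item $Z$ is a stratum.
\item The point $x$ is balanced, and the parameters can be chosen so that $Z$ is defined by the $z_i$ with $i\in S$ and
\begin{equation}\label{P}
\text{each vertex $\nu$ of $\Delta$ with $|(\nu-h)_S|<\lambda_x$ has $\nu_i=h_i$ for all $i\notin S$.}
\end{equation}
\end{enumerate}
\end{definition}

Condition \eqref{P} is automatic when $x$ is the generic point of $Z$, in particular when $Z$ is a closed point. It also holds when $Z$ is equimultiple, in the sense that $|(\nu-h)_S|\ge\lambda_x$ on $\Delta$.

Let $\pi:V_1\to V$ be the blowup along $Z$. Let $\Lambda_1$ consist of the exceptional divisor and the strict transforms of the members of $\Lambda$. A \emph{transform} of $X$ is a covering $X_1\to V_1$ whose algebra is locally generated by elements $(\theta_j-g_j)/u$. Here the $\theta_j$ generate $\delta_*\cO_X$, the $g_j$ lie in $\cO_{V_1}$, and $u$ is a power of an equation of the exceptional divisor. The blowup in Theorem \ref{start} is a transform: take the $\theta_j$ in the ideal of $Y$, and $g_j=0$. So are the $a$-transforms of \cite{SV} at centers permissible for $(\mathscr{M},a)$. The choice $u=1$ gives a transform for every $Z$.

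\begin{theorem}\label{main}
A covering $X\to V$ and a family $\Lambda$ determine a function $x\mapsto\eta_x(X,\Lambda)$ from $V$ to $\frac1{d!}\N$, the logarithmic slope, with the following properties. We put $\omega_x=\lceil p\,\eta_x\rceil$.
\begin{enumerate}
\item The function $\eta$ is upper semicontinuous and commutes with smooth base change.
\item Finitely many blowups along strata make every point balanced. At a balanced point,
\[
\epsilon_x\le\lambda_x\le\eta_x\le\frac{\lfloor p\lambda_x\rfloor+1}{p}.
\]
\item If $Z$ is $\Lambda$-permissible at $x$, then for every transform $X_1$ and every $x_1\in\pi^{-1}(x)$,
\[
\omega_{x_1}(X_1,\Lambda_1)\le\omega_x(X,\Lambda).
\]
\item If $X$ is the radicial covering defined by an $\cO_V^q$-module $\mathscr{M}$, then $q\,\eta_x(X,\emptyset)=\eta_x(\mathscr{M})$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) give a stability theorem.

\begin{corollary}\label{stab}
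Let $x$ be balanced, and let $x_r$ be a balanced point lying over $x$ after any sequence of blowups. Assume that each center is permissible, in the sense of Definition \ref{perm}, at the image of $x_r$ whenever it contains that image. Then
\[
\epsilon_{x_r}\le\lambda_{x_r}\le\frac{\lfloor p\lambda_x\rfloor+1}{p}.
\]
\end{corollary}

For instance, start from $T^q-f$ and $\Lambda=\emptyset$, and let $o$ be the order of $f$ with its $q$th powers removed. Then the usual residual order at the balanced points of such a sequence never exceeds $o+p^{e-1}$, which is Moh's bound.

\begin{remark}\label{limits}
The rounding in $\omega$ cannot be refined (Example \ref{ex1}). Part (3) fails for unbalanced closed points (Example \ref{ex2}), and by \cite{HP1} no function bounding the residual order can satisfy the pointwise inequality at all closed points. The theorems of \cite{SV} allow every center with normal crossings in the maximum locus, and ours does not. That freedom is incompatible with control of $\lambda$ (Example \ref{ex3}).

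We do not prove that $\omega$ can be made to drop, so no reduction of the multiplicity is obtained. Also, the strata blown up in part (2) need not lie in $\delta(F_d(X))$; for those that do not, one takes the transform with $u=1$.
\end{remark}

\subsection{On the Organization of the Paper}

Section \ref{local} collects the local tools and ends with the estimate responsible for the constant $1/p$. In Section \ref{arcs} we define $\eta$ and prove part (1) of Theorem \ref{main}, together with the inequalities in (2). Section \ref{blow} treats blowups and completes (2) and (3). Section \ref{rad} expresses $\eta$ by differential operators in the radicial case, proves (4), and gives the examples.

\subsection{Historical Remarks}

Logarithmic derivations were applied to $T^p-f$ by Giraud \cite{Gi} and Cossart \cite{Co}. The function of Cossart and Piltant \cite{CP19} is the closest predecessor of ours. It concerns purely inseparable and cyclic equations of degree $p$. In that degree it covers mixed characteristic as well, and it needs no balanced points. For surfaces, see Hauser and Wagner \cite{HW}, and Benito and Villamayor \cite{BV}, who also study Hironaka's slope. The behavior of the residual order under a single blowup is analyzed for general ideals in \cite{HP2}.

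Principalizing the monomial hull of an ideal and then measuring a logarithmic order is a method from characteristic zero, due to Koll\'ar \cite{Ko} and to Abramovich, Temkin, and W{\l}odarczyk \cite{ATW}. The word ``balanced'' comes from \cite{ATW}. In Lemma \ref{estimate}, the inseparable case is Moh's degree count, and the other case uses translation invariants as in Villamayor's elimination theory \cite{V07}. Moh's argument for sequences breaks down because the initial form of the residual factor may contain exceptional factors \cite{HP1}. We apply the count on strata, where such factors have become units.

A proof of resolution in large characteristic is sketched by Perry and Schreieder \cite{PS}, who also report a formalized proof in every characteristic. Tian \cite{Ti} claims a proof whose termination does not rest on a pointwise numerical invariant. We use no resolution theorem.

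\section{Taylor Morphisms, Slopes, and Characteristic Polyhedra}\label{local}

In this section we fix $x\in V$. We write $R=\cO_{V,x}$, $\kappa$ for its residue field, and $B=(\delta_*\cO_X)_x$. Since $R$ is normal, the minimal polynomial $\Theta$ of any $\theta\in B$ lies in $R[T]$, has degree at most $d$, and satisfies $R[\theta]=R[T]/(\Theta)$. The letter $k$ always denotes an algebraically closed field of characteristic $p$.

\subsection{Logarithmic Taylor Morphisms}

\begin{parrafo}\label{taylor}
A $p$-basis $z_1,\dots,z_N$ of $R$ has Taylor operators $D_\gamma$, $\gamma\in\N^N$ \cite[\S3.2]{SV}. They define a ring homomorphism $f\mapsto\sum D_\gamma(f)\bt^\gamma$ from $R$ to $R[[\bt]]$, where $\bt=(t_1,\dots,t_N)$, which sends $z_i$ to $z_i+t_i$.

We will use the following \emph{uniqueness principle}: two homomorphisms $R\to C[[\bt]]$ are equal if they agree modulo $(\bt)$ and agree on the $z_i$. Indeed, for every $m$ they agree on $R^{p^m}$ modulo $(\bt)^{p^m}$, and $R=R^{p^m}[z_1,\dots,z_N]$.

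By \emph{logarithmic coordinates} we mean a $p$-basis together with a set of indices $L$, such that the nonunits among the $z_i$, $i\in L$, are equations for the members of $\Lambda$ through $x$, one for each. Replacing $t_i$ by $z_it_i$ for $i\in L$ gives the \emph{logarithmic Taylor morphism} $\tau:R\to R[[\bt]]$, with
\[
\tau(z_i)=z_i(1+t_i)\quad(i\in L),\qquad \tau(z_i)=z_i+t_i\quad(i\notin L).
\]
The coordinates are \emph{adapted} if $z_1,\dots,z_n$ are regular parameters and $L\subset\{1,\dots,n\}$. Any system of regular parameters extends to a $p$-basis, and then $z_{n+1},\dots,z_N$ induce a $p$-basis of $\kappa$ \cite[Proposition 3.8]{SV}. We write $\tau_\kappa:\kappa\to\kappa[[t_{n+1},\dots,t_N]]$ for the corresponding Taylor morphism.
\end{parrafo}

\begin{lemma}\label{change}
If $\tau$ and $\tau'$ come from two systems of logarithmic coordinates, then $\tau'=\phi\circ\tau$ for an $R$-automorphism $\phi$ of $R[[\bt]]$ that preserves $(\bt)$.
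\end{lemma}

\begin{proof}
For $i\in L$ we have $\tau'(z_i)/z_i\in1+(\bt)$, because $z_i$ is a unit or a local equation of a member of $\Lambda$. Put $\phi(t_i)=\tau'(z_i)/z_i-1$ for $i\in L$, and $\phi(t_i)=\tau'(z_i)-z_i$ otherwise. The uniqueness principle gives $\tau'=\phi\circ\tau$. Exchanging the two systems produces the inverse of $\phi$.
\end{proof}

\subsection{Slopes of Monic Polynomials}

For a valuation $v$ and a polynomial $F=T^c+a_1T^{c-1}+\dots+a_c$, put $v(F)=\min_i v(a_i)/i$. This is the least value of a root of $F$, for any extension of $v$. We call $F$ \emph{solvable} over a ring $C$ if $F=(T-g)^c$ with $g\in C$.

\begin{lemma}\label{subalg}
Let $\psi:R\to C$ be a homomorphism to a domain with a valuation $v$ that is nonnegative on $\psi(R)$. Fix a value $\gamma$. The elements $\theta\in B$ such that $v((\psi\Theta)(T+g))\ge\gamma$ for some $g\in C$ form an $R$-subalgebra.
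\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Extend $v$ to an algebraic closure $\Omega$ of the fraction field of $C$. The roots of $\psi\Theta$ are the elements $\chi(\theta)$, where $\chi:B\to\Omega$ runs over the extensions of $\psi$. So the condition reads $v(\chi(\theta)-g)\ge\gamma$ for all $\chi$. Since $v\ge0$ on $\chi(B)$, it forces $v(g)\ge0$, and it is therefore stable under sums and products.
\end{proof}

For a monic $F\in k[[\bt]][T]$ of degree $c$, we define the \emph{slope}
\[
\sigma(F)=\sup_{g\in k[[\bt]]}\ord F(T+g)\ \in\ \tfrac1{c!}\N\cup\{\infty\}.
\]
Setting some variables equal to zero cannot lower it. Let $\by$ be a subset of the variables. If $\ord_\by F\ge b$, the \emph{initial form of $F$ in $\by$-degree $b$} keeps in each $a_i$ the terms of degree $ib$ in $\by$.

\begin{lemma}\label{transl}
Suppose that $\sigma(F)>r\ge0$. Then there is a polynomial $g$ of degree at most $r$ with $\ord F(T+g)>r$. Any such $g$ has the following properties.
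\begin{enumerate}
\item If $F\in D[[\bt]][T]$ for a subring $D\subset k$, then the coefficients of $g$ are integral over $D$.
\item If $\ord_\by F\ge b$, then $\ord_\by g\ge b$, and the initial form $G$ of $F$ in $\by$-degree $b$ has $\sigma(G)>r$.
\end{enumerate}
In particular, $\sigma(F)\le\sigma(G)$ in the situation of \textup{(2)}.
\end{lemma}

\begin{proof}
A translation by a series of order $>r$ preserves the inequality, so we may truncate $g$. Let $g_j$ be its homogeneous part of degree $j\le r$. The polynomial $F(T+g_0+\dots+g_{j-1})$ is obtained from $F(T+g)$, which has order $>j$, by translating by $-g_j-g_{j+1}-\cdots$. Hence the part of degree $cj$ of its last coefficient is $(-g_j)^c$. Both assertions about $g$ follow by induction on $j$.

Let $g'$ be the part of $g$ of $\by$-degree $b$. Then $G(T+g')$ is the initial form of $F(T+g)$ in $\by$-degree $b$, so it has order $>r$.
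\end{proof}

\begin{corollary}\label{family}
Let $W$ be a Noetherian affine scheme of characteristic $p$, and let $F\in\cO(W)[[\bt]][T]$ be monic. For $y\in W$, the slope $\sigma(F_y)$ is the same over all algebraically closed extensions of $\kappa(y)$. The sets $\{y:\sigma(F_y)>r\}$ are closed.
\end{corollary}

\begin{proof}
Let $\mathbb{A}$ be the affine space of polynomials $g$ of degree at most $r$. The condition $\ord F(T+g)>r$ defines a closed subscheme of $W\times\mathbb{A}$. A geometric fiber of this subscheme is nonempty exactly when the slope exceeds $r$. It is proper over $W$, by Lemma \ref{transl}(1) and the valuative criterion.
\end{proof}

\subsection{Characteristic Polyhedra}

\begin{parrafo}\label{poly}
Fix regular parameters $z_1,\dots,z_n$. Each element of $R$ is a finite sum of terms $e_\nu z^\nu$, with units $e_\nu$ and pairwise incomparable exponents $\nu$. The exponents and the classes $\bar e_\nu\in\kappa$ are determined by the element. For a monic $\Theta=T^c+\sum a_iT^{c-i}$, let $\Delta(\Theta)$ be the convex hull of the sets $\nu/i+\mathbb{R}^n_{\ge0}$, where $z^\nu$ occurs in $a_i$. For a compact face $\Gamma$, the initial form $\ini_\Gamma\Theta\in\kappa[\bU][T]$, with $\bU=(U_1,\dots,U_n)$, keeps in $a_i$ the terms $\bar e_\nu\bU^\nu$ with $\nu\in i\Gamma$.

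We use Hironaka's preparation theorem \cite{Hi}, in the form proved by Cossart and Piltant \cite{CP15}, \cite[Chapter 2]{CP19}.

\smallskip
\emph{Let $\Theta$ be a reduced monic polynomial over an excellent regular local ring $R$. After a translation $T\mapsto T+g$ with $g\in R$, no vertex of $\Delta(\Theta)$ has an initial form that is solvable over $\kappa[\bU]$. The polyhedron is then contained in that of every other translate.}
\smallskip

We call such a $\Theta$ \emph{prepared}. No compact face then has a solvable initial form, for its vertices would inherit the property.

Choose generators $\theta_j$ of the $R$-algebra $B$ with prepared minimal polynomials $\Theta_j$, of degrees $c_j\ge2$. The \emph{characteristic polyhedron} $\Delta$ is the convex hull of the $\Delta(\Theta_j)$. If $\Gamma$ is a compact face of $\Delta$, then $\ini_\Gamma\Theta_j$ is not solvable for at least one $j$. It equals $T^{c_j}$ when $\Delta(\Theta_j)$ misses $\Gamma$.

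Let $v_w$ be the monomial valuation with weights $w\in\mathbb{R}^n_{\ge0}$. By Lemma \ref{subalg}, $\min_\Delta w\cdot\nu$ is the largest $m$ such that every $\theta\in B$ has a translate with $v_w(\Theta)\ge m$. So $\Delta$ does not depend on the generators. The notions of Definition \ref{residual} only involve weights that are constant outside $L$ and at least as large on $L$. For these, $v_w$ does not depend on the choice of the parameters.
\end{parrafo}

\subsection{An Estimate for Initial Forms}

Fix an embedding $\kappa\subset k$ and constants $\beta_i\in k^*$ and $\xi_i\in k$, for $i\le n$. For a polynomial $\Phi$ with coefficients in $\kappa[\bU]$, let $\widehat\Phi$ be the result of applying $\tau_\kappa$ to the constants and substituting $U_i\mapsto\beta_i(\xi_i+t_i)$.

\begin{lemma}\label{estimate}
Let $h\in\mathbb{Q}^n_{\ge0}$ be such that $\xi_i\ne0$ whenever $h_i>0$, and put $\Sigma=\{\nu\ge h:|\nu-h|\le\rho\}$. Let $G\in\kappa[\bU][T]$ be monic and not solvable, and assume that the exponents of its $i$th coefficient lie in $i\Sigma$ for all $i$. Then
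\[
\sigma(\widehat G)\le\frac{\lfloor p\rho\rfloor+1}{p}.
\]
\end{lemma}

\begin{proof}
We begin with an observation. Let $\Psi\in\kappa[\bU]$ be nonzero, with exponents in $r\Sigma$. Then $\Psi$ is the monomial $\bU^{\lceil rh\rceil}$ times a polynomial of degree at most $r\rho$. The monomial becomes a unit after the substitution. Hence
\begin{equation}\label{degree}
\ord\bigl(\widehat\Psi|_{t_{n+1}=\dots=t_N=0}\bigr)\le r\rho .
\end{equation}

Suppose first that $G$ has two distinct roots. The monic polynomial whose roots are all the differences of two roots of $G$ then has a nonzero coefficient $\Psi$ other than the leading one. This $\Psi$ is a universal isobaric polynomial in the coefficients of $G$, of some weight $r\ge1$, and it is invariant under translations. Thus $\ord\widehat\Psi\ge r\ord\widehat G(T+g)$ for all $g$. Its exponents lie in $r\Sigma$, so \eqref{degree} gives $\sigma(\widehat G)\le\rho$.

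Otherwise $G$ is a power of an irreducible polynomial $T^q-\Phi$, with $q$ a power of $p$ and $\Phi\in\kappa[\bU]$. We have $q>1$ because $G$ is not solvable, and so $\Phi$ is not a $p$th power. A power of $\Phi$ is the last coefficient of $G$ up to sign, so the exponents of $\Phi$ lie in $q\Sigma$.

Now $U_1,\dots,U_n,\bar z_{n+1},\dots,\bar z_N$ is a $p$-basis of $\kappa[\bU]$. Therefore one of the polynomials $U_i\,\partial\Phi/\partial U_i$ or $\partial\Phi/\partial\bar z_i$ is nonzero, and its exponents still lie in $q\Sigma$. By \eqref{degree}, the corresponding derivative $\partial\widehat\Phi/\partial t_i$ has order at most $\lfloor q\rho\rfloor$. Consequently $\ord(\widehat\Phi-g^q)\le\lfloor q\rho\rfloor+1$ for every $g$, and
\[
\sigma(\widehat G)\le\frac{\lfloor q\rho\rfloor+1}{q}\le\frac{\lfloor p\rho\rfloor+1}{p}.
\]
The last inequality holds because the middle term is the least multiple of $1/q$ that exceeds $\rho$.
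\end{proof}

\section{Slopes along Arcs and the Definition of the Invariant}\label{arcs}

We keep the notation of Section \ref{local}. The invariant is obtained by restricting the logarithmic Taylor expansion of the covering to arcs. We compute it on faces of $\Delta$, with enough generality to handle blowups later by the same computation.

\subsection{Slopes along Arcs}

\begin{parrafo}
Let $A=\bigcup_{M\ge1}k[[s^{1/M},\bt]][1/s]$. A nonzero element has the form $s^ma$, where $a$ involves no negative power of $s$ and $a|_{s=0}\ne0$. We put $v(s^ma)=(m,\ord(a|_{s=0}))$. This is a valuation with values in $\mathbb{Q}^2$, ordered lexicographically.

Let $\psi:R\to k[[s,\bt]]$ be a homomorphism. Consider the $\gamma\in\mathbb{Q}^2$ such that every $\theta\in B$ satisfies $v((\psi\Theta)(T+g))\ge\gamma$ for some $g\in A$. The largest one, if it exists, is the \emph{slope of $B$ along $\psi$}. By Lemma \ref{subalg} it is enough to test generators.
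\end{parrafo}

\begin{lemma}\label{reduction}
Let $\theta_j$ be generators of $B$, with minimal polynomials $\Theta_j$ of degrees $c_j$. Let $m\in\mathbb{Q}$ be such that no $s^{-c_jm}(\psi\Theta_j)(s^mT)$ involves a negative power of $s$, and let $F_j\in k[[\bt]][T]$ be the values of these polynomials at $s=0$. If $\min_j\sigma(F_j)$ is finite, then the slope of $B$ along $\psi$ is $(m,\min_j\sigma(F_j))$.
\end{lemma}

\begin{proof}
A translation by $g$ with $v(g)<(m,0)$ lowers the value of $\psi\Theta_j$ below $(m,0)$. Any other $g$ has the form $s^mg'$, and the translation replaces $F_j$ by $F_j'=F_j(T+g'|_{s=0})$. The value of the translate is $(m,\ord F_j')$, unless $F'_j=T^{c_j}$. In that case $\sigma(F_j)=\infty$ and the first component of the value exceeds $m$.
\end{proof}

\begin{parrafo}\label{setup}
An \emph{arc at $x$} is a local homomorphism $\alpha:R\to k[[s]]$ that does not kill the equation of any member of $\Lambda$. Applying $\alpha$ to the coefficients of $\tau$ gives $\tau_\alpha:R\to k[[s,\bt]]$. The slope along $\tau_\alpha$ does not depend on the logarithmic coordinates, because the automorphisms in Lemma \ref{change} induce automorphisms of $A$ that preserve $v$.

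Now take adapted coordinates and prepared generators, and write $\{1,\dots,n\}=L\sqcup I\sqcup J$. Let $\varpi\in k[[s]]$ have order $\ell$, with $0<\ell<\infty$, and assume that $\varpi$ divides $\alpha(z_i)$ for $i\in I$. Let $\psi$ be $\tau_\alpha$ followed by the substitution $t_i\mapsto\varpi t_i$ for $i\in I$. Thus $\psi=\tau_\alpha$ when $I=\emptyset$. Define weights
\[
w_i=\ord\alpha(z_i)\quad(i\in L),\qquad w_i=\ell\quad(i\in I),\qquad w_i=0\quad(i\in J).
\]
Then, for $i\le n$,
\begin{equation}\label{lead}
\psi(z_i)=s^{w_i}\bigl(\beta_i(\xi_i+t_i)+O(s)\bigr),\qquad\beta_i\in k^*,\quad\xi_i\in k .
\end{equation}
For $i\in L$ we have $\xi_i=1$, and $\beta_i$ is the leading coefficient of $\alpha(z_i)$. For $i\in J$ we have $\xi_i=0$ and $\beta_i=1$.

Let $m$ be the minimum of $w\cdot\nu$ on $\Delta$, and let $b$ be the minimum of $|\nu_J|$ on the face where $m$ is attained. The points at which both minima are attained form a compact face $\Gamma$. Put $G_j=\ini_\Gamma\Theta_j$ and $\rho=\max_{\nu\in\Gamma}|\nu-h|$.
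\end{parrafo}

\begin{proposition}\label{face}
In the setting of \ref{setup}, Lemma \ref{reduction} applies with this $m$. The polynomial $F_j$ has order at least $b$ in the variables $t_i$, $i\in J$, and its initial form in degree $b$ with respect to them is $\widehat G_j$. The slope of $B$ along $\psi$ is $(m,\eta)$, where
\[
b\le\eta\le\min_j\sigma(\widehat G_j)\le\frac{\lfloor p\rho\rfloor+1}{p}.
\]
\end{proposition}

\begin{proof}
Modulo $s$ and the $t_i$ with $i\in J$, the map $\psi$ kills $z_1,\dots,z_n$. So it factors through $\kappa$, where it equals $\tau_\kappa$ by the uniqueness principle.

Consider a term $e_\nu z^\nu$ of the $i$th coefficient of $\Theta_j$. By \eqref{lead}, its image is divisible by $s^{w\cdot\nu}$, and $w\cdot\nu\ge im$. It contributes to $F_j$ only if $w\cdot\nu=im$. Its contribution then has order $|\nu_J|\ge ib$ in the variables indexed by $J$, and its lowest part is $\widehat{\bar e_\nu\bU^\nu}$. Equality holds exactly when $\nu\in i\Gamma$. This proves the description of $F_j$.

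It follows that $b\le\sigma(F_j)\le\sigma(\widehat G_j)$, by Lemma \ref{transl}. Some $G_j$ is not solvable, and Lemma \ref{estimate} applies to it, since $\Gamma\subset\Sigma$ and $h$ is supported on $L$. Hence $\min_j\sigma(F_j)$ is finite, and Lemma \ref{reduction} concludes.
\end{proof}

\begin{definition}
We write $(m_\alpha,\eta_\alpha)$ for the slope of $B$ along $\tau_\alpha$. The \emph{logarithmic slope} of the covering at $x$ is
\[
\eta_x(X,\Lambda)=\max\{\eta_\alpha:\alpha\text{ is an arc at }x\}.
\]
\end{definition}

The maximum exists, since the $\eta_\alpha$ lie in $\frac1{d!}\N$ and $\Delta$ has finitely many compact faces. Proposition \ref{face} also gives $m_\alpha=\min_\Delta w\cdot\nu$, where $w$ vanishes outside $L$. Every vector of positive integers $w_L$ comes from an arc. Therefore \emph{$x$ is balanced if and only if $m_\alpha$ is a linear function of the orders $\ord\alpha(z_i)$, $i\in L$.}

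\begin{corollary}\label{balanced}
Let $x$ be balanced, put $\lambda=\lambda_x$, and let $\Gamma_0=\{\nu\in\Delta:\nu_L=h_L,\ |\nu-h|=\lambda\}$. For every arc $\alpha$ at $x$,
\[
\lambda\le\eta_\alpha\le\frac{\lfloor p\lambda\rfloor+1}{p}.
\]
If $\eta_\alpha=\lambda$, then for some $j$ the polynomial $G_j^0$, obtained from $\ini_{\Gamma_0}\Theta_j$ by putting $U_i=\beta_i$ for $i\in L$, is not solvable over $k[\bU]$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{face} with $I=\emptyset$. Then $\Gamma=\Gamma_0$ and $b=\rho=\lambda$, which gives the inequalities. Moreover $G_j^0$, with $t_i$ in place of $U_i$, is the initial form of $F_j$ in total degree $\lambda$. If it is solvable, a translation raises the order of $F_j$ above $\lambda$. This cannot happen for all $j$ when $\eta_\alpha=\lambda$.
\end{proof}

\subsection{Semicontinuity and Base Change}

\begin{proposition}\label{usc}
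The function $\eta$ is upper semicontinuous. Moreover, each point has a neighborhood $V_0$ and finitely many monomials in $\Lambda$, with rational exponents, such that $m_\alpha$ is the least of their orders along $\alpha$ for every arc at a point of $V_0$.
\end{proposition}

\begin{proof}
Take adapted coordinates and prepared generators at $x$. Choose an affine neighborhood $V_0$ on which the $z_i$ are logarithmic coordinates, the $\theta_j$ are generators, and the monomial expansions of the coefficients of the $\Theta_j$ are valid.

Let $V_0'\to V_0$ be the finite flat morphism obtained by adjoining formal $d!$-th roots of the $z_i$, $i\in L$. Let $\mathcal{N}$ be the ideal on $V_0'$ generated by the monomials $z^{\nu_L/i}$, where $z^\nu$ occurs in the $i$th coefficient of some $\Theta_j$. Let $W\to V_0'$ be the blowup of $\mathcal{N}$.

Since $\tau$ multiplies each $z_i$ with $i\in L$ by a unit, the $i$th coefficient of $\tau\Theta_j$ lies in $\mathcal{N}^i[[\bt]]$. So, for a local generator $\zeta$ of $\mathcal{N}\cO_W$, the polynomials $\zeta^{-c_j}(\tau\Theta_j)(\zeta T)$ have coefficients in $\cO_W[[\bt]]$. Let $\varphi(y)$ be the least of their slopes at $y\in W$. It does not depend on $\zeta$, and it is upper semicontinuous by Corollary \ref{family}.

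Every arc at a point of $V_0$ lifts to $W$ after extracting a root of $s$. Conversely, every $y\in W$ is the center of such a lift, because $\prod_{i\in L}z_i$ is a nonzero divisor on $W$. Let $\alpha$ have a lift centered at $y$, and take $m=\ord_\alpha\mathcal{N}$. The $F_j$ of Lemma \ref{reduction} are then the specializations at $y$ of the polynomials above, up to rescaling $T$. Hence
\[
(m_\alpha,\eta_\alpha)=(\ord_\alpha\mathcal{N},\varphi(y))\qquad\text{whenever }\varphi(y)<\infty .
\]

By Proposition \ref{face}, $\varphi$ is finite on the fiber over $x$. As $W\to V_0$ is proper, we may shrink $V_0$ so that $\varphi$ is finite on $W$. Then $\{\eta>r\}\cap V_0$ is the image of the closed set $\{\varphi>r\}$. Both assertions follow.
\end{proof}

\begin{proposition}\label{smooth}
Let $V'\to V$ be smooth, with $x'\mapsto x$, and let $X'$ and $\Lambda'$ be the pull-backs. Then $\eta_{x'}(X',\Lambda')=\eta_x(X,\Lambda)$.
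\end{proposition}

\begin{proof}
Logarithmic coordinates at $x$ extend to logarithmic coordinates at $x'$, by adding relative \'etale coordinates. The new Taylor morphism restricts to $\tau$ on $R$. The $\theta_j$ remain generators, with the same minimal polynomials. So an arc at $x'$ and its restriction to $R$ give the same $F_j$, and unused variables do not affect $\sigma$. By smoothness, every arc at $x$ lifts to an arc at $x'$ after enlarging $k$, which does not affect $\sigma$ either.
\end{proof}

\section{Blowups and the Pointwise Inequality}\label{blow}

Let $\pi:V_1\to V$ be the blowup along a regular center $Z$ having normal crossings with $\Lambda$, and let $X_1$ be a transform of $X$. We first compare the Taylor morphisms on $V$ and $V_1$. We then treat strata, and finally the other permissible centers.

\subsection{Behavior of Taylor Morphisms with Blowups}

Let $x_1\in V_1$ lie over $x\in Z$. Choose adapted coordinates at $x$ in which $Z$ is defined by the $z_i$ with $i\in S$. Choose $i_0\in S$ such that $z_{i_0}$ defines the exceptional divisor at $x_1$.

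\begin{lemma}\label{compare}
Let $\alpha_1$ be an arc at $x_1$, and let $\alpha$ be its restriction to $R$. Define $\psi$ as in \ref{setup}, with $I=S\setminus L$ and $\varpi=\alpha(z_{i_0})$, and let $(m,\eta)$ be the slope of $B$ along $\psi$. Then, for the covering $X_1$,
\[
(m_{\alpha_1},\eta_{\alpha_1})=(m-\ord\alpha_1(u),\ \eta).
\]
\end{lemma}

\begin{proof}
Put $z_i'=z_i/z_{i_0}$ for $i\in S\setminus\{i_0\}$, and $z_i'=z_i$ otherwise. These $N$ elements generate $\cO_{V_1,x_1}$ over its subring of $p$th powers, so they form a $p$-basis. Together with $L\cup\{i_0\}$ they are logarithmic coordinates for $\Lambda_1$. Let $\tau_1$ be their Taylor morphism. A direct computation gives
\[
\tau_1(z_i)=z_i(1+t_i')\ \ (i\in L),\quad
\tau_1(z_i)=z_i+z_{i_0}t_i'\ \ (i\in I),\quad
\tau_1(z_i)=z_i+t_i'\ \ \text{otherwise},
\]
where
\[
t_i'=\begin{cases}
t_i+t_{i_0}+t_it_{i_0}&\text{if }i\in(S\cap L)\setminus\{i_0\},\\
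t_i+z_i't_{i_0}+t_it_{i_0}&\text{if }i\in I\setminus\{i_0\},\\
t_i&\text{otherwise.}
\end{cases}
\]
The substitution $t_i\mapsto t_i'$ is invertible. By the uniqueness principle, the restriction of $\tau_{\alpha_1}$ to $R$ is $\psi$ followed by an automorphism of $A$ that preserves $v$.

It remains to pass from the $\theta_j$ to the $(\theta_j-g_j)/u$. The translations do not change the slope. The element $\tau_{\alpha_1}(u)$ is invertible in $A$ and has value $(\ord\alpha_1(u),0)$, so the division shifts the slope by this value.
\end{proof}

\begin{proposition}\label{strata}
If $Z$ is a stratum, then $\eta_x(X,\Lambda)$ is the maximum of $\eta_{x_1}(X_1,\Lambda_1)$ over $\pi^{-1}(x)$. There is a finite sequence of blowups along strata after which every point is balanced.
\end{proposition}

\begin{proof}
For a stratum we have $I=\emptyset$, so $\eta_{\alpha_1}=\eta_\alpha$ by Lemma \ref{compare}. Every arc at $x$ lifts to $V_1$, which proves the first assertion.

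Cover $V$ by finitely many neighborhoods as in Proposition \ref{usc}. Regard the monomials attached to them as $\mathbb{Q}$-divisors supported on $\Lambda$. Blowups along strata make any two of these divisors comparable near each point. This is Goward's algorithm \cite{Go}, which is purely combinatorial. If the difference is $\sum c_HH$, one blows up a component of $H\cap H'$ with $c_Hc_{H'}<0$ and $|c_H|\ge|c_{H'}|$, chosen so that $(|c_H|,|c_{H'}|)$ is lexicographically largest. Each step lowers this maximum or the number of components attaining it, and comparability persists under later blowups.

At any point of the resulting scheme, one of the relevant divisors is the smallest. By Lemma \ref{compare}, $m_\alpha$ is then the order along $\alpha$ of a single monomial. So the point is balanced.
\end{proof}

\subsection{The Pointwise Inequality}

\begin{theorem}\label{PI}
If $x$ is balanced and \eqref{P} holds, then $\omega_{x_1}(X_1,\Lambda_1)\le\omega_x(X,\Lambda)$.
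\end{theorem}

\begin{proof}
Put $r=\omega_x/p$ and $\lambda=\lambda_x$. Let $\alpha_1$ be an arc at $x_1$, with restriction $\alpha$. Corollary \ref{balanced} gives $\lambda\le\eta_\alpha\le r$, and we must show that $\eta_{\alpha_1}\le r$.

By Lemma \ref{compare}, $\eta_{\alpha_1}$ is the number $\eta$ of Proposition \ref{face}, for $I=S\setminus L$ and $\varpi=\alpha(z_{i_0})$. We use the notation $w$, $\ell$, $m$, $b$, $\Gamma$, $\rho$ of \ref{setup}. Since $pr$ is an integer, Proposition \ref{face} gives the result as soon as $\rho<r$. Since $w_i\ge\ell$ for $i\in S$, we have
\begin{equation}\label{weight}
w\cdot(\nu-h)\ge\ell\,|(\nu-h)_S|\qquad\text{for all }\nu\in\Delta .
\end{equation}

Let $\nu$ be a vertex of $\Gamma_0$, so that $|\nu-h|=\lambda$. By \eqref{P} we cannot have $|(\nu-h)_S|<\lambda$. Hence $\nu-h$ is supported on $I$. The same then holds on all of $\Gamma_0$, and so $m\le w\cdot h+\ell\lambda$.

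\emph{Case 1: $m<w\cdot h+\ell\lambda$.} By \eqref{weight}, each vertex $\nu$ of $\Gamma$ has $|(\nu-h)_S|<\lambda$. By \eqref{P} it has $|\nu-h|<\lambda$. Thus $\rho<\lambda\le r$, and we are done.

\emph{Case 2: $m=w\cdot h+\ell\lambda$.} Now $b=0$ and $\Gamma_0\subset\Gamma$. Let $\nu$ be a vertex of $\Gamma$. Then $\nu_J=0$, and $|(\nu-h)_S|\le\lambda$ by \eqref{weight}. If this inequality is strict, \eqref{P} gives $|\nu-h|<\lambda$. If it is an equality, so is \eqref{weight}. As $w_i>0$ on $L$, this forces $\nu_i=h_i$ for $i\in L\setminus S$, and hence $|\nu-h|=\lambda$. Therefore $\rho=\lambda$, and we are done unless $\lambda=r$.

Assume finally that $\lambda=r$, so that $\eta_\alpha=\lambda$. Choose $j$ as in Corollary \ref{balanced}. Let $G'$ be obtained from $\widehat G_j$ by putting $t_i=0$ for $i\notin I$. Its $i$th coefficient is a polynomial of degree at most $i\lambda$ in the remaining variables. Since $\rho=\lambda$, the points of $\Gamma$ with $|\nu_I|=\lambda$ are exactly those of $\Gamma_0$. So the top-degree part of $G'$ is $G_j^0$, with $\beta_it_i$ in place of $U_i$, and it is not solvable.

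Suppose that $\sigma(G')>\lambda$. By Lemma \ref{transl}, $\ord G'(T+g)>\lambda$ for a polynomial $g$ of degree at most $\lambda$. The $i$th coefficient of $G'(T+g)$ has degree at most $i\lambda$ and order greater than $i\lambda$, so it vanishes. Then $G'$ is solvable, and so is its top-degree part, a contradiction. We conclude that
\[
\eta_{\alpha_1}\le\sigma(\widehat G_j)\le\sigma(G')\le\lambda=r .\qedhere
\]
\end{proof}

\begin{corollary}
Let $Z$ be any irreducible regular center having normal crossings with $\Lambda$, and assume that its generic point $\xi$ is balanced. Then the pointwise inequality for $\omega$ holds over a dense open subset of $Z$.
\end{corollary}

\begin{proof}
The set $\{x_1:\omega_{x_1}>\omega_\xi\}$ is closed in $V_1$. By Theorem \ref{PI}, its image in $V$ is a closed set that misses $\xi$. On the other hand, $\omega_x\ge\omega_\xi$ for all $x\in Z$.
\end{proof}

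\begin{remark}
\emph{On the proof of Theorem \ref{main}.} Part (1) consists of Propositions \ref{usc} and \ref{smooth}. Part (2) follows from Proposition \ref{strata} and Corollary \ref{balanced}, and part (3) from Proposition \ref{strata} and Theorem \ref{PI}. Corollary \ref{stab} follows from the chain
\[
p\lambda_{x_r}\le\omega_{x_r}\le\omega_x\le\lfloor p\lambda_x\rfloor+1 .
\]
Part (4) is proved in the next section.
\end{remark}

\section{On Radicial Coverings}\label{rad}

Let $q=p^e$, and let $X$ be the covering defined by an $\cO_V^q$-module $\mathscr{M}\subset\cO_V$ not contained in $\cO_V^q$. Thus $B$ is generated by the $q$th roots of the elements of $\mathscr{M}_x$. We express $\eta$ in the language of \cite{SV}, and then test the hypotheses of Theorem \ref{main} on hypersurfaces.

\subsection{A Formula in Terms of Differential Operators}

Take logarithmic coordinates at $x$. For $1\le i\le\infty$, let $\mathcal{J}_i\subset R$ be the ideal generated by the elements
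\[
z^{\gamma_L}D_\gamma(f),\qquad f\in\mathscr{M}_x,\quad\gamma\notin q\N^N,\quad|\gamma|\le i .
\]

\begin{proposition}\label{diff}
The number $q\,\eta_x(X,\Lambda)$ is the least $i$ such that $\mathcal{J}_\infty$ is integral over $\mathcal{J}_i$. If $\Lambda=\emptyset$, it equals $\eta_x(\mathscr{M})$.
\end{proposition}

\begin{proof}
For $\theta=f^{1/q}$ we have $v((\tau_\alpha\Theta)(T+g))=\frac1q\,v(\tau_\alpha(f)-g^q)$. The $q$th powers in $A$ are the elements that involve only monomials $\bt^\gamma$ with $\gamma\in q\N^N$. Hence
\[
q\,(m_\alpha,\eta_\alpha)=\min\bigl\{\bigl(\ord\alpha(z^{\gamma_L}D_\gamma f),\,|\gamma|\bigr):f\in\mathscr{M}_x,\ \gamma\notin q\N^N\bigr\}.
\]
So $q\eta_\alpha$ is the least $i$ for which $\mathcal{J}_i$ and $\mathcal{J}_\infty$ have the same order along $\alpha$. The first assertion now follows from the valuative criterion for integral dependence \cite[\S6.8]{HS}.

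If $\Lambda=\emptyset$, then $m_\alpha=0$. Thus $q\eta_x$ is the least $|\gamma|$, with $\gamma\notin q\N^N$, such that some $D_\gamma f$ is a unit. Given such a $\gamma$, choose an entry not divisible by $q$. Let $\gamma'$ have the residue of that entry modulo $q$ in the same place, and zeros elsewhere. By Lucas's theorem $D_\gamma=D_{\gamma-\gamma'}D_{\gamma'}$, so $\ord_x(D_{\gamma'}f)+|\gamma'|\le|\gamma|$. This gives $\eta_x(\mathscr{M})\le q\eta_x$.

Conversely, let $0<|\gamma'|<q$ and $D_{\gamma'}f\neq0$. By \cite[Corollary 3.18]{SV}, there is $\gamma''$ with $|\gamma''|\le\ord_x(D_{\gamma'}f)$ such that
\[
D_{\gamma''}D_{\gamma'}f=\binom{\gamma'+\gamma''}{\gamma'}D_{\gamma'+\gamma''}f
\]
is a unit. The binomial coefficient is then nonzero, so $\gamma'+\gamma''\notin q\N^N$ by Lucas's theorem. This gives the reverse inequality.
\end{proof}

\subsection{Sharpness of the Results}

The examples are hypersurfaces $T^q-f$ over an affine space over $k$. All the centers lie in the image of the locus of multiplicity $q$.

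\begin{example}\label{ex1}
\emph{The rounding cannot be refined.} Put $Q=p^{e-1}$, and let $r\ge1$ and $i$ be integers with $(r-1)Q<i<rQ$. In coordinates $x_0,\dots,x_r,y$, let $\Lambda$ consist of the hyperplanes $x_j=0$. Put $\Pi=x_1\cdots x_r$ and
\[
G=\frac{\Pi-(x_1-x_0)\cdots(x_r-x_0)}{x_0},\qquad f=(x_0\Pi^{p-1})^Q\,(G^Q+y^i).
\]
Here $G$ is a form of degree $r-1$. The Taylor operator of order $i$ in $y$ sends $f$ to $(x_0\Pi^{p-1})^Q$, which generates $\mathcal{J}_\infty$ at the origin. This monomial does not lie in $\mathcal{J}_{i-1}$. So the origin is balanced and $\eta=i/q$ there.

Blow up the origin, and put $x_j=x_0(1+u_j)$ for $j\ge1$, and $y=x_0y'$. Then
\[
f=\Pi^q+x_0^{rq}\prod_j(1+u_j)^{(p-1)Q}\,\Bigl(x_0^{\,i-(r-1)Q}\,y'^{\,i}-(u_1\cdots u_r)^Q\Bigr).
\]
At the origin of these coordinates $\lambda=rQ/q=r/p$. Hence $\eta$ jumps from $i/q$ to $\lceil p\cdot i/q\rceil/p$, the largest value that Theorem \ref{main} allows.
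\end{example}

\begin{example}\label{ex2}
\emph{Closed points must be balanced.} Let $\Lambda$ consist of $x_1=0$ and $x_2=0$, and let
\[
f=y^3(x_1^M+x_2^M)+(x_1-x_2)^{M+2},\qquad p\nmid M(M+2),\quad M\ge q .
\]
At the origin, $\mathcal{J}_4$ contains $x_1^M$ and $x_2^M$, while $\mathcal{J}_\infty\subset(x_1,x_2)^M$. So $q\eta\le4$ by Proposition \ref{diff}. Blow up the origin, and put $x_2=x_1(1-u)$ and $y=x_1y'$. Then
\[
f=x_1^{M+2}\bigl(u^{M+2}+x_1y'^{\,3}(1+(1-u)^M)\bigr),
\]
and $q\eta\ge q\lambda=M+2$ at the new origin.
\end{example}

\begin{example}\label{ex3}
\emph{Constancy along the center is not enough.} Let $f=y^qw$ in coordinates $y,w,u$, and let $\Lambda=\emptyset$. Translations in $w$ and $u$ lift to automorphisms of the covering. So every invariant of the covering is constant on the closed points of the plane $y=0$, which is the image of $F_q(X)$.

Blow up the curve $y=w-u^M=0$ in this plane, where $q\nmid M$. With $x=w-u^M$ and $y=xy'$ we get $f=x^qy'^{\,q}(u^M+x)$. Hence $q\lambda=q+M$ at the origin, and $M$ can be arbitrarily large. Therefore no invariant that bounds $\lambda$ satisfies the pointwise inequality for all regular centers along which it is constant. Some condition such as \eqref{P} is needed.
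\end{example}

Theorem \ref{main} thus gives, for every finite covering, an integer that controls the residual order and cannot grow. The question left open is how to choose permissible centers that make it drop.

\end{document}
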